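# Polar maps of forms whose Hessian is a power of a linear form

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 14E05, 14J70, 14R15.*

**Abstract.** Gharahi and Ottaviani asked whether a form is homaloidal whenever its Hessian is a power of a linear form. We answer this for every number $n$ of variables and every degree $d\ge3$: the answer is yes precisely if $d=3$, or $n\le 4$, or $n=5$ and $d\le5$. We also give normal forms for all such forms in at most five variables and determine their polar degrees.

## 1. Introduction

The partial derivatives of a complex form $f$ of degree $d$ in $n$ variables define a rational self-map of $\mathbb P^{n-1}$, the *polar map*. It is dominant exactly when the Hessian $H(f)=\det(\partial_i\partial_jf)$ is not identically zero. Its degree $\delta(f)$ is the *polar degree*, and $f$ is called *homaloidal* if $\delta(f)=1$, see [5], [3].

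The Hessian describes the ramification of the polar map, so one expects birationality when its zero set is as simple as possible. For $n\ge2$ and $d\ge3$ let us call $f$ *admissible* if
$$H(f)=\lambda\,\ell^{\,n(d-2)}$$
with a linear form $\ell\ne0$ and a constant $\lambda\neq0$. The sub-Hankel determinants are admissible and homaloidal by [3, Theorem 4.4]. Gharahi and Ottaviani [8] asked whether all admissible forms are homaloidal. Our aim is to settle this question for all $n$ and $d$.

**1.1 Theorem.** *For $n\ge2$ and $d\ge3$ the following are equivalent:*

(i) *Every admissible form of degree $d$ in $n$ variables is homaloidal.*

(ii) *Either $d=3$, or $n\le4$, or $n=5$ and $d\le5$.*

*If* (ii) *fails, there is an irreducible admissible form of polar degree $2$.*

For instance, the sextic
$$x_0^4(x_0y_1-x_1y_0)+(x_1^2y_0-2x_0x_1y_1+x_0^2y_2)^2$$
has Hessian $50\,x_0^{20}$ and polar degree $2$. Most of the work goes into the following classification. Here $\cdot$ and $\times$ are the standard bilinear scalar and vector products, a prime denotes $d/dt$, and the degree of a polynomial vector is the largest degree of its components.

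**1.2 Theorem.** *A form $f$ of degree $d\ge3$ in $n$ variables, $2\le n\le5$, is admissible if and only if, in suitable linear coordinates, $h=f|_{x_0=1}$ is one of the following polynomials:*
$$\begin{array}{ll}
n=2:& h=t,\\
n=3:& h=y+t^2,\\
n=4:& h=y_0+ty_1+\beta(t),\\
n=5:& h=a(t)\cdot y+\det\big(c(t),c'(t),y\big)^2+\beta(t),\qquad y\in\mathbb C^3 .
\end{array}$$
*Here $\beta\in\mathbb C[t]$, and $a,c\in\mathbb C[t]^3$ satisfy $a\cdot c=0$ and $a\cdot c'=1$. The polar degree is $1$ for $n\le4$ and $\deg c$ for $n=5$.*

Section 2 compares these statements with earlier work. Section 3 contains two lemmas valid for all $n$ and an outline of the classification. In Section 4 we attach an extremal weight to every admissible form. In Section 5 we use it to reduce the case $n=5$ to polynomials that are quadratic in three of the variables. Theorem 1.2 is proved in Section 6 and Theorem 1.1 in Section 7. The Appendix provides the facts we need on forms with vanishing Hessian.

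## 2. Preliminaries

The familiar admissible forms come from polynomials with constant Hessian. Let $g$ be a polynomial of degree $\le d$ in $n-2$ variables $s$, and let $f$ be the homogenization in degree $d$ of
$$h=y+g(s).\tag{2.1}$$
By (3.1) below, $f$ is admissible if $\det\nabla^2g$ is a non-zero constant. Its polar map is
$$(s,y)\longmapsto\big[(d-1)y+d\,g-s\cdot\nabla g\;:\;\nabla g\;:\;1\big],$$
so $\delta(f)$ is the degree of $\nabla g$.

For forms of type (2.1) the question is therefore the Hessian conjecture in $n-2$ variables. That conjecture holds in two variables by Dillen [4] and in three by de Bondt [1]. Building on Alpöge's counterexample to the Jacobian conjecture, Meng and Yang [10] refuted it in five variables by a polynomial of degree $14$. Through (2.1) this yields a non-homaloidal admissible form with $n=7$, $d=14$.

Our examples need only $(n,d)=(5,6)$ or $(6,4)$. They do not use the failure of the Jacobian conjecture, and by [1] those with $n=5$ cannot be of type (2.1). The Hessian conjecture in four variables is open and implies the plane Jacobian conjecture, see [10]. Hence a complete analogue of Theorem 1.2 for $n=6$ would have to include both of these problems.

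The case $n\le3$ goes back to B. Segre, and the case $d=3$ is known as well; for both see [8]. We include them for completeness. Our use of weighted leading forms follows de Bondt [1]. Polynomials that are linear in a group of variables and have constant bordered Hessian were studied by Fox [6]. A sum of a square and such a linear expression also occurs in [10].

In [8] the question is presented as a weaker version of the conjecture that symmetric persistent tensors are homaloidal. In 7.2 and 7.3 we show that the two problems behave differently: every persistent form with non-zero Hessian is homaloidal, while admissible forms need not be persistent.

## 3. The bordered Hessian

Let $f$ be a form of degree $d$ in $x_0,\dots,x_{n-1}$ and $h=f|_{x_0=1}$. Euler's identity gives
$$H(f)|_{x_0=1}=(d-1)^2B(h),\qquad 
B(h):=\det\begin{pmatrix}\frac d{d-1}\,h&(\nabla h)^{T}\\[2pt] \nabla h&\nabla^2h\end{pmatrix}.\tag{3.1}$$
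We use the symbol $B$, with the same $d$, for polynomials in any number of variables. Thus $f$ is admissible with $\ell=x_0$ if and only if $B(h)$ is a non-zero constant. A *coordinate system* for an admissible form always means a basis $x_0,\dots,x_{n-1}$ of linear forms with $x_0=\ell$. A form $g$ is a *cone* if $\partial_vg=0$ for some vector $v\neq0$.

**3.2 Lemma.** *Let $h(t,y)$ be a polynomial of degree $\le d$ on $\mathbb C\times\mathbb C^r$.*

(i) *Suppose that $\nabla_yh\cdot c=0$ for some $c\in\mathbb C[t]^r$. Fix $t$ with $c(t)\ne0$ and a basis $c(t),e_1,\dots,e_{r-1}$ of determinant $1$. Put $\bar h(s)=h(t,\sum s_ie_i)$. Then at all points $(t,\lambda c(t)+\sum s_ie_i)$ we have*
$$B(h)=-(\nabla_yh\cdot c')^2\,B(\bar h).$$

(ii) *If $r=3$ and $\nabla_yh$ is proportional to a vector depending only on $t$, then $B(h)=0$.*

*Proof.* (i) Differentiation of $\nabla_yh\cdot c=0$ gives $(\nabla_y^2h)c=0$ and $\partial_t\nabla_yh\cdot c=-\nabla_yh\cdot c'$. Write the symmetric matrix in (3.1) in the given basis. The row belonging to $c(t)$ has the entry $-\nabla_yh\cdot c'$ in the column of $t$ and zeros elsewhere. Now expand along this row and the corresponding column.

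(ii) The three $y$-derivatives of the homogenization of $h$ satisfy the equation of a plane curve. So its polar map is not dominant. ∎

**3.3 Lemma.** *If $f$ is admissible, its restriction to the hyperplane $E=\{x_0=0\}$ has vanishing Hessian.*

*Proof.* Suppose that the Hessian matrix of $f|_E$ is invertible on a dense open set $\Omega\subset E$. For $p\in\Omega$ the matrix $\nabla^2f(p)$ is singular. So its kernel is spanned by a unique vector $v=v(p)$ with $x_0(v)=1$, and $v$ depends regularly on $p$.

Write $D^jf$ for the $j$-th derivative of $f$ at $p$, a symmetric $j$-linear form. Since $\nabla^2f(p+sv)$ is invertible for $s\ne0$, there is a least $k\ge1$ such that the linear form $D^{k+1}f(v^k,\,\cdot\,)$ is not identically zero on $\Omega$. Clearly $2\le k\le d-1$.

By minimality $D^kf(v^{k-1},\,\cdot\,)=0$ on $\Omega$. Differentiating $D^kf(v^k)=0$ in a direction $\tau\in E$ we get
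$$0=D^{k+1}f(v^k,\tau)+k\,D^kf(v^{k-1},\partial_\tau v)=D^{k+1}f(v^k,\tau).$$
Therefore $\rho:=D^{k+1}f(v^{k+1})\ne0$ for general $p$. Fix such a $p$. At the point $p+sv$ we have
$$\partial_v^2f=\frac{\rho\,s^{k-1}}{(k-1)!}+O(s^k),\qquad\partial_v\partial_\tau f=O(s^k)\quad(\tau\in E).$$
Hence $H(f)(p+sv)$ vanishes at $s=0$ to order exactly $k-1\le d-2$. But this order is $n(d-2)>d-2$. ∎

**3.4 Outline of the classification.** We choose coordinates and non-negative weights that are as large as possible relative to $f$. Lemma 3.3 implies that the leading form of $f$ is not a cone. If its Hessian is non-zero, the weights satisfy a symmetry that nearly determines $f$. Otherwise $n=5$, and the leading form is described by the theorem of Gordan and Noether. In that case a second weight, with one negative entry, produces a leading form with non-zero Hessian. In both cases Lemma 3.2 then gives the normal form.

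## 4. Extremal weights

Let $f$ be admissible. A *weight* assigns real numbers $w_0=0,w_1,\dots,w_{n-1}$ to the variables of a coordinate system. We put $|w|=\sum w_i$. A space of vectors or of linear forms is spanned by $w$-homogeneous elements if it is stable under all maps $x_i\mapsto e^{sw_i}x_i$.

**4.1 Lemma.** *Suppose that all monomials of $f$ have weight $\le m$, and let $f_w$ be the part of weight $m$. Then:*

(i) *$2|w|\le nm$.*

(ii) *If $H(f_w)\ne0$, the multiset $\{w_0,\dots,w_{n-1}\}$ is invariant under $\omega\mapsto m-\omega$.*

(iii) *$f_w|_E$ has vanishing Hessian.*

*Proof.* All monomials of $H(f)$ have weight $\le nm-2|w|$, and the part of exactly this weight is $H(f_w)$. Since $H(f)$ is a monomial of weight $0$, we get (i).

In case (ii) we have $H(f_w)=H(f)$, so $\nabla^2f_w$ is invertible at $(1,0,\dots,0)$. Its $(i,j)$-entry at this point vanishes unless $w_i+w_j=m$. A non-zero term of the determinant thus gives a permutation $\sigma$ with $w_i+w_{\sigma(i)}=m$ for all $i$.

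Finally, $H(f_w|_E)$ is in the same way a weighted component of $H(f|_E)$, which is zero by Lemma 3.3. ∎

Consider all pairs consisting of a coordinate system and a weight $w\ge0$ for which all monomials of $f$ have weight $\le1$. For a fixed coordinate system these weights form a compact polytope by 4.1(i). The polytope depends only on which monomials occur in $f$, so only finitely many polytopes arise. Hence there is a pair for which $|w|$ is maximal. We call it *extremal* and write $f_w$ for the part of weight $1$.

A pair remains extremal if we pass to another system of $w$-homogeneous coordinates. Every extremal pair has the following property:

> **(4.2)** If $u$ is a weight with $|u|>0$, and $u_i\ge0$ whenever $w_i=0$, then some monomial of $f_w$ has positive $u$-weight.

Indeed, otherwise $w+\varepsilon u$ would contradict maximality for small $\varepsilon>0$. In particular $f_w$ involves each of the variables $x_1,\dots,x_{n-1}$.

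**4.3 Proposition.** *If $n\le5$ and $w$ is extremal, then $f_w$ is not a cone. If $n\le4$, then $H(f_w)\neq0$.*

*Proof.* The space $N=\{v:\partial_vf_w=0\}$ is spanned by $w$-homogeneous vectors, and so is $N\cap E$. If $N\cap E\ne0$, there are $w$-homogeneous coordinates in which $f_w$ omits some $x_i$ with $i\ge1$. This contradicts (4.2).

So if $N\ne0$, it is a line complementary to $E$, and $f_w$ is the pull-back of $f_w|_E$ under the projection along $N$. Then $f_w|_E$ is not a cone. It has at most four variables, so its Hessian is non-zero by Theorem 8.1. This contradicts 4.1(iii). Hence $N=0$, and the second claim follows from Theorem 8.1. ∎

## 5. Reduction in five variables

In this section $f$ is admissible and $n=5$. We denote coordinates by $x_0,x_1,y_0,y_1,y_2$ and write $t$ for $x_1$ on $\{x_0=1\}$.

**5.1 Lemma.** *Suppose that $h$ has degree $m\ge1$ in $y$ and that its part of degree $m$ is $\gamma(t)\,(b(t)\cdot y)^m$. Suppose also that the three components of $b\in\mathbb C[t]^3$ are linearly independent over $\mathbb C$. Then $m=2$.*

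*Proof.* The Wronskian $\det(b,b',b'')$ is non-zero. So
$$z_0=b\cdot y,\qquad z_1=b'\cdot y,\qquad z_2=b''\cdot y$$
are coordinates over $\mathbb C(t)$, and we can write $h=\sum h_\alpha(t)z^\alpha$ with rational functions $h_\alpha$. Apart from $\gamma z_0^m$, all terms have degree $<m$ in $z$. By 3.2(ii), some term involves $z_1$ or $z_2$. Hence there is a largest $\varepsilon$ with
$$\alpha_0+(1+\varepsilon)\alpha_1+(1+2\varepsilon)\alpha_2\le m\qquad\text{whenever }h_\alpha\ne0.\tag{5.2}$$
We have $\varepsilon>0$, and equality holds for some term involving $z_1$ or $z_2$.

After a translation of $t$ we may assume that the Wronskian and all non-zero $h_\alpha$ are regular and non-zero at $t=0$. After a linear change of $y$ we have $y_j=z_j|_{t=0}$. Give the coordinates $x_0,x_1,y_0,y_1,y_2$ the five distinct weights
$$0,\quad-\varepsilon,\quad1,\quad1+\varepsilon,\quad1+2\varepsilon.\tag{5.3}$$
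By Taylor's formula, $z_j$ equals $Z_j$ plus terms of weight $<1+j\varepsilon$, where
$$Z_0=y_0+ty_1+\tfrac12t^2y_2,\qquad Z_1=y_1+ty_2,\qquad Z_2=y_2 .$$
So all monomials of $f$ have weight $\le m$, and the part $g$ of weight $m$ satisfies
$$g|_{x_0=1}=F(Z_0,Z_1,Z_2),\qquad F=\sum h_\alpha(0)Z^\alpha .$$
The sum runs over the $\alpha$ with equality in (5.2). In particular $F\notin\mathbb C[Z_0]$. As $Z_1$ and $Z_2$ have weight $>1$, no term of $F$ has degree $m-1$ in $Z_0$. Therefore
$$g|_{x_0=1}=\gamma(0)\Big(y_0^m+m\big(ty_1+\tfrac12t^2y_2\big)y_0^{m-1}\Big)+(\text{terms of degree}\le m-2\text{ in }y_0).\tag{5.4}$$
The linear vector field
$$X=x_0\partial_{x_1}-y_1\partial_{y_0}-y_2\partial_{y_1}$$
is tangent to $\{x_0=1\}$ and annihilates every $Z_j$ there. Hence $Xg=0$.

*The form $g$ is not a cone.* Since the weights (5.3) are distinct, the space $\{v:\partial_vg=0\}$ is spanned by coordinate vectors. It is also stable under $X$. If it were non-zero, it would therefore contain the $x_1$-direction or the $y_0$-direction. Both are excluded by (5.4).

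*The Hessian of $g$ is non-zero.* Otherwise let $P$ be the two-dimensional space of linear forms given by Theorem 8.1. By 8.2(iii) it is spanned by two coordinates and is stable under $X$. So $P$ is one of
$$\langle x_0,x_1\rangle,\qquad\langle x_0,y_2\rangle,\qquad\langle y_1,y_2\rangle .$$
By 8.2(i), the ratios of the derivatives of $g$ with respect to the other three coordinates depend only on the two coordinates in $P$. In particular they do not depend on $y_0$. We can therefore compute them on $\{x_0=1\}$ from (5.4) by letting $y_0\to\infty$.

In the second and third cases we obtain $g_{x_1}/g_{y_0}=y_1+ty_2$. This depends on $t$, a contradiction. In the first case we obtain $g_{y_1}/g_{y_0}=t$ and $g_{y_2}/g_{y_0}=t^2/2$. Then $g|_{x_0=1}$ is a function of $t$ and $Z_0$ alone, contrary to $F\notin\mathbb C[Z_0]$.

By 4.1(ii) the weights (5.3) are now symmetric about $m/2$. The middle one is $1$, so $m=2$. ∎

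**5.5 Proposition.** *In a suitable coordinate system*
$$h=\gamma(t)\,(b(t)\cdot y)^2+a(t)\cdot y+\beta(t)\tag{5.6}$$
*with $a,b\in\mathbb C[t]^3$ and $\beta,\gamma\in\mathbb C[t]$.*

*Proof.* Let $w$ be extremal.

*Case 1: $H(f_w)\ne0$.* By 4.1(ii) we can label the coordinates so that $t,y_0,y_1,y_2$ have the weights
$$\alpha,\quad\tfrac12,\quad1-\alpha,\quad1\qquad\text{with }0\le\alpha\le\tfrac12 .$$
If $\alpha<\frac12$, the only monomial of degree $\ge2$ in $y$ and of weight $\le1$ is $y_0^2$. This gives (5.6).

If $\alpha=\frac12$, then $h$ is a constant multiple of $y_2$ plus a polynomial of degree $\le2$ in $t,y_0,y_1$. Every complex ternary quadratic form has rank $\le1$ on some two-dimensional subspace. Choosing this subspace as $\{t=0\}$ we again get (5.6).

*Case 2: $H(f_w)=0$.* By Proposition 4.3, $f_w$ is not a cone. Let $P$ be the space of linear forms associated with $f_w$ by Theorem 8.1. From 4.1(iii) and 8.2(ii) we get $x_0\in P$. By 8.2(iii) we can choose $w$-homogeneous coordinates with $P=\langle x_0,x_1\rangle$. Then
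$$f_w|_{x_0=1}=\sum_{j=0}^mA_j(t)\,(b(t)\cdot y)^j,\qquad A_m\ne0,\quad m\ge1,$$
with polynomials $A_j$ and linearly independent polynomials $b_0,b_1,b_2$. The summand of degree $m$ in $y$ is $w$-homogeneous, and hence so is its factor $b\cdot y$.

Suppose that $t$ has positive weight. Then each $b_i$ is a monomial, of degree $e_i$ say, and the $e_i$ are distinct. Let $u$ give $t$ the weight $-1$ and $y_i$ the weight $e_i$. Then $|u|=e_0+e_1+e_2-1>0$, while every monomial of $f_w$ has $u$-weight $\le0$. This contradicts (4.2).

So $t$ has weight $0$, and all $y_i$ have weight $1/m$. Thus $h$ has degree $m$ in $y$ with leading part $A_m(b\cdot y)^m$. Lemma 5.1 gives $m=2$, and (5.6) follows. ∎

## 6. Normal forms and polar degrees

We first treat a family that contains the normal form for $n=5$.

**6.1 Proposition.** *Let $n\ge5$. Let $a,c\in\mathbb C[t]^3$ satisfy $a\cdot c=0$ and $a\cdot c'=1$, and put $b=c\times c'$. Let $q$ be a non-degenerate quadratic form in $n-4$ variables, let $\beta\in\mathbb C[t]$, and put*
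$$h(t,y,z)=a\cdot y+q(b\cdot y,z)+\beta(t),\qquad y\in\mathbb C^3,\ z\in\mathbb C^{n-5}.$$
*Let $f$ be the homogenization of $h$ in a degree $d\ge\max(3,\deg h)$. Then:*

(i) *$H(f)=(d-1)^2\det(\nabla^2q)\,x_0^{n(d-2)}$.*

(ii) *$\delta(f)=\deg c$.*

(iii) *$f$ is irreducible if $d=\deg h$.*

*Proof.* We have $a\times b=c$ and $a'\cdot c=-1$, so $\det(-a',a,b)=1$. Thus
$$\mu=-a'\cdot y,\qquad u=a\cdot y,\qquad v=b\cdot y$$
form, together with $t$ and $z$, a global polynomial coordinate system. In it $h=u+q(v,z)+\beta(t)$, which proves (iii).

Next, $\nabla_yh=a+q_v\,b$. Hence $\nabla_yh\cdot c=0$ and $\nabla_yh\cdot c'=1$. Apply 3.2(i) to the variables $(y,z)$ and the basis dual to $(\mu,u,v,z)$. Since $B(\bar h)=-\det\nabla^2q$, we get $B(h)=\det\nabla^2q$. This proves (i).

For (ii), fix a general point $(\xi_0,\xi_1,\eta,\zeta)\in\mathbb C^n$. All preimages of its class under the polar map lie in $\{x_0\neq0\}$. So we must count the $(t,y,z)$ and $\lambda\ne0$ with $\lambda\nabla f(1,t,y,z)=(\xi_0,\xi_1,\eta,\zeta)$. By Euler's identity these equations are equivalent to
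$$\begin{aligned}
\eta&=\lambda\,(a+q_v\,b),\qquad\qquad \zeta=\lambda\,\nabla_zq,\\
\xi_0+t\xi_1&=\lambda\,\big((d-1)u+(d-2)q+d\,\beta\big),\\
\xi_1&=\lambda\,\big(-\mu+q_v\;b'\cdot y+\beta'\big).
\end{aligned}$$
The first equation forces $\eta\cdot c(t)=0$. This polynomial in $t$ has degree $\deg c$. At a multiple root $\eta$ would be proportional to $b(t)$, so for general $\eta$ all roots are simple.

Fix a root $t$. Then $\eta$ is a unique linear combination of $a(t)$ and $b(t)$, and the coefficient of $a(t)$ is $\eta\cdot c'(t)\ne0$. So the first line determines $\lambda\neq0$ and $\nabla q$, and hence $(v,z)$. The second line then determines $u$. Since $b'\cdot c=-b\cdot c'=0$, the expression $b'\cdot y$ depends only on $t,u,v$. So the last line determines $\mu$. Every root therefore gives exactly one solution. ∎

**6.2 Proof of Theorem 1.2.** The listed polynomials are admissible and have the stated polar degrees. For $n\le4$ they are of type (2.1) with $\nabla g$ bijective, and for $n=5$ we apply Proposition 6.1 with $q=v^2$.

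Conversely, let $f$ be admissible. For $n\le4$ we take an extremal weight and use 4.3 and 4.1(ii).

*$n=2$.* The variable $t$ has weight $1$. So $h$ is a non-constant affine function.

*$n=3$.* The variables $t,y$ have the weights $\frac12,1$. So $h=\lambda y+\gamma t^2+(\text{affine function of }t)$ with constants $\lambda,\gamma$. As $B(h)=-2\gamma\lambda^2\ne0$, an affine change gives $h=y+t^2$.

*$n=4$.* The variables $t,y_0,y_1$ have the weights $\alpha,1-\alpha,1$ with $0\le\alpha\le\frac12$. If $\alpha<\frac12$, then
$$h=a_0(t)y_0+a_1(t)y_1+\beta(t).$$
If $\alpha=\frac12$, the same holds once $t$ is chosen to divide the quadratic part of $h$, which is a binary form. Now $B(h)=(a_0a_1'-a_1a_0')^2$. The Wronskian of two polynomials of degrees $e<e'$ has degree $e+e'-1$. So $a_0,a_1$ span the same space as $1,t$, and a linear change of $y$ gives the normal form.

*$n=5$.* Write $h$ as in (5.6), and put $c=a\times b$ and $v=b\cdot y$. Then $\nabla_yh=a+2\gamma v\,b$ is orthogonal to $c$, and $c\not\equiv0$ by 3.2(ii). Use $a\cdot y$ and $v$ as coordinates modulo $c(t)$ in 3.2(i). This gives
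$$B(h)=2\gamma\,\big(a\cdot c'+2\gamma v\;b\cdot c'\big)^2 .$$
Hence $b\cdot c'=0$, and $\gamma$ and $a\cdot c'$ are non-zero constants.

Rescaling $b$ we may assume $\gamma=1$. Replacing $y$ by $\lambda y$ multiplies $a\cdot c'$ by $\lambda^3$, so we may also assume $a\cdot c'=1$. Now $b$ and $c\times c'$ are both orthogonal to the vectors $c,c'$, which are independent over $\mathbb C(t)$. Moreover $a\times b=c=a\times(c\times c')$. Therefore $b=c\times c'$, as required. ∎

**6.3 Corollary.** *An admissible form of degree $d$ in five variables with polar degree $\delta\ge2$ satisfies $d\ge2\delta+2$.*

*Proof.* In the normal form, $c\times c'$ vanishes nowhere, since $a\times(c\times c')=c$ and $a'\cdot c=-1$. Suppose the components of $c$ were linearly dependent. Then a basis of their span would have constant Wronskian, and $\deg c$ would be $1$.

So the components are independent, and their span has a basis of degrees $e_0<e_1<e_2=\delta$. Consequently $\deg(c\times c')=e_1+e_2-1\ge\delta$. The part of $h$ that is quadratic in $y$ thus has degree at least $2\delta+2$. ∎

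## 7. Examples, cubics and persistent forms

**7.1 Forms of prescribed polar degree.** For $\delta\ge2$ take
$$c=(1,t,t^\delta),\qquad a=(-t,1,0),\qquad v=b\cdot y=(\delta-1)t^\delta y_0-\delta t^{\delta-1}y_1+y_2 .$$
Consider the polynomials
$$\begin{array}{lll}
h=y_1-ty_0+v^2+t^d &\text{for } n=5, & d\ge2\delta+2,\\[2pt]
h=y_1-ty_0+vz_1+z_2^2+\dots+z_{n-5}^2+t^d\quad &\text{for } n\ge6, & d\ge\delta+2 .
\end{array}$$
By Proposition 6.1 their homogenizations are irreducible admissible forms of degree $d$ and polar degree $\delta$. Together with Corollary 6.3 this shows that, in five variables, the polar degrees $>1$ occurring in degree $d$ are exactly the integers $\delta$ with $2\le\delta\le d/2-1$.

The next statement extends Wang's theorem on quadratic maps [11] to our situation. Its proof is modelled on the usual midpoint argument for that theorem.

**7.2 Proposition.** *Let $f$ be a form of degree $d\ge3$ with $H(f)\ne0$. Suppose that for all vectors $v_1,\dots,v_{d-3}$ the cubic $\partial_{v_1}\cdots\partial_{v_{d-3}}f$ is admissible or has vanishing Hessian. Then $f$ is homaloidal.*

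*Proof.* Call a $(d-2)$-tuple of vectors *singular* if the corresponding derivative of $f$ is a degenerate quadratic form. By assumption, if all entries but one are fixed, the singular choices for the remaining entry form a linear subspace.

Suppose that independent vectors $x,y$ have the same image under the polar map. After rescaling $y$ we have $\nabla f(x)=\nabla f(y)$. Let $u_1,\dots,u_{d-1}$ be the vectors $x-\omega y$ with $\omega^{d-1}=1$. Then
$$\partial_{u_1}\cdots\partial_{u_{d-1}}f=(\partial_x^{d-1}-\partial_y^{d-1})f=0 .$$
So any $d-2$ of the $u_j$ form a singular tuple.

Any two of the $u_j$ span a plane containing $x$. By induction on $i$ it follows that every tuple consisting of $i$ copies of $x$ and $d-2-i$ distinct vectors $u_j$ is singular. For $i=d-2$ this says that $H(f)(x)=0$. The polar map is therefore injective on $\{H(f)\ne0\}$. ∎

*Proof of Theorem 1.1.* Admissible cubics are homaloidal by Proposition 7.2. The case $n\le4$ is contained in Theorem 1.2, and the case $n=5$, $d\le5$ in Corollary 6.3. For all other pairs $(n,d)$ take $\delta=2$ in 7.1. ∎

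**7.3 Persistent forms.** We recall the definition from [7] in the symmetric case. A quadratic form is *persistent* if it is non-degenerate. A form $f$ of higher degree is persistent if it is not a cone and $\partial_vf$ is persistent for all $v$ outside some proper linear subspace.

The Hessian of a persistent cubic has no zeros outside a hyperplane, so such a cubic is admissible. Being the $n$-th power of a possibly zero linear form is a closed condition. Hence every persistent form with non-zero Hessian satisfies the assumptions of Proposition 7.2 and is homaloidal.

It follows that the forms in 7.1 are admissible but not persistent. This phenomenon can be checked directly on the quartic
$$f=x_0^2(x_0y_1-x_1y_0)+z\,(x_1^2y_0-2x_0x_1y_1+x_0^2y_2)$$
of polar degree $2$. Here
$$H(f)=-9\,x_0^{12},\qquad H(\partial_{x_0}f)=-64\,x_0^2\,(3x_0^2+2x_1z)^2 .$$

## 8. Appendix: Forms with vanishing Hessian

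The following result of Gordan and Noether [9] is the only external theorem used in the classification. For a modern account see [2], in particular Theorem 6.1 there.

**8.1 Theorem.** *Let $g$ be a form of degree $d\ge3$ in $n\le5$ variables with $H(g)=0$ that is not a cone. Then $n=5$, and there are linear coordinates $p,q,y_0,y_1,y_2$ such that*
$$g\in\mathbb C[p,q,D],\qquad D=b_0(p,q)y_0+b_1(p,q)y_1+b_2(p,q)y_2,$$
*where the $b_i$ are binary forms of the same degree.*

Since $g$ is not a cone, it involves $D$, and the $b_i$ are linearly independent. In particular they have degree $\ge2$, so the degree $m$ of $g$ in $D$ satisfies $1\le m<d$. Put $P=\langle p,q\rangle$.

**8.2 Lemma.** (i) *The form $g$ has a representation as in 8.1 for every basis of linear forms whose first two members span $P$.*

(ii) *For every linear form $\ell\notin P$, the restriction of $g$ to $\{\ell=0\}$ has non-zero Hessian.*

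(iii) *Every linear automorphism that multiplies $g$ by a constant preserves $P$.*

*Proof.* (i) Such a change of coordinates turns $D$ into an expression of the same kind plus an element of $\mathbb C[p,q]$.

(ii) By (i) we may assume $\ell=y_0$. Setting $y_0=0$, $p=1$ and $q=t$ we obtain a polynomial $h=G(t,b_1y_1+b_2y_2)$. Apply 3.2(i) with $c=(-b_2,b_1)$. The factor
$$\nabla_yh\cdot c'=(\partial_2G)\,(b_2b_1'-b_1b_2')$$
is non-zero because $b_1,b_2$ are linearly independent. For general $t$, $\bar h$ is a polynomial $\lambda s^m+\cdots$ in one variable with $\lambda\neq0$. Then
$$B(\bar h)=\frac{m(m-d)}{d-1}\,\lambda^2s^{2m-2}+\cdots\ne0 .$$
Hence $B(h)\ne0$.

(iii) Let $R=0$ be the irreducible plane curve parametrized by $(b_0:b_1:b_2)$. It is not a line, so $R$ is not a cone. We have $R(g_{y_0},g_{y_1},g_{y_2})=0$. By (ii), $\nabla^2g$ has generic rank $4$. So the closure of the image of $\nabla g$ in the space of linear forms is the hypersurface $\{R=0\}$. The translations preserving this hypersurface are exactly those by elements of $P$. Thus $P$ is determined by $g$, independently of coordinates and of constant factors. ∎
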